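\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Elementary approach to the solitons of the mCH equation]{An elementary approach to the solitons of the modified Camassa--Holm equation on a nonzero background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boutet de Monvel, Karpenko, and Shepelsky on the smooth, finitely smooth, and loop-shaped one-soliton solutions of the modified Camassa--Holm (mCH) equation on a nonzero background. The solution and the change of variable are both expressed through a single function $h$, the reciprocal of a shifted hyperbolic cosine. The mCH equation then follows from $\cosh^2-\sinh^2=1$, and the three types of solitons are distinguished by comparing $\max h$ with $\frac12$. Only one-variable calculus is used.
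\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

The modified Camassa--Holm (mCH) equation
\begin{equation}\label{mCH}
m_t+\left((u^2-u_x^2)m\right)_x=0,\qquad m\coloneqq u-u_{xx},
\end{equation}
is an integrable cubic relative of the Camassa--Holm equation \cite{CH93}. It goes back to Fokas \cite{F95}, Fuchssteiner \cite{Fu96}, Olver and Rosenau \cite{OR96}, and Qiao \cite{Q06}. Its smooth solitons live on a nonzero background, which we normalize to $1$. Writing $u(x,t)=1+\tilde u(x-t,t)$, we obtain
\begin{equation}\label{mCH2}
\tilde m_t+(\tilde\omega\tilde m)_x=0,\qquad
\tilde m\coloneqq\tilde u-\tilde u_{xx}+1,\qquad
\tilde\omega\coloneqq\tilde u^2-\tilde u_x^2+2\tilde u.
\end{equation}

Boutet de Monvel, Karpenko, and Shepelsky \cite[Theorem 5.7]{BKS20} showed that, for $\hat\delta>0$ and $\theta\in(0,\frac\pi2)$, equation \eqref{mCH2} has a one-soliton solution given parametrically by $\tilde u(x(y,t),t)=\hat u(y,t)$, where
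\begin{subequations}\label{sol}
\begin{align}
\label{sol-u}
\hat u(y,t)&=4\tan^2\theta\,\frac{z^2+2z\cos^2\theta+\cos^2\theta}{(z^2+2z+\cos^2\theta)^2}\,z,\\
\label{sol-x}
x(y,t)&=y+2\ln\frac{z+1+\sin\theta}{z+1-\sin\theta},\\
\label{sol-z}
z&=2\hat\delta\sin\theta\,\exp\left(y\sin\theta-\frac{2\sin\theta}{\cos^2\theta}\,t\right).
\end{align}
\end{subequations}
This solution is smooth for $\theta<\frac\pi3$, finitely smooth for $\theta=\frac\pi3$, and loop-shaped for $\theta>\frac\pi3$. Their proof solves a Riemann--Hilbert (RH) problem with poles, reconstructs a Lax pair from its solution by Liouville's theorem, and reduces the compatibility condition to \eqref{mCH2}.

Equivalent formulas, the critical value of the parameter, and the behavior at the critical crest were found earlier by Matsuno \cite[Section III.A]{M13}. He used a B\"acklund transformation together with the tau-functions of the modified Korteweg--de Vries (mKdV) equation and of a shallow water model. The solitons have also been constructed by inverse scattering \cite{IL12,MQM} and by Darboux transformations \cite{XZQ16}. These methods yield multisolitons as well.

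Two works on travelling waves are closer to ours. Deng, Lafortune, and Liu \cite[Lemma 3.1]{DLL} obtain the smooth solitary waves by a phase plane analysis, which gives neither \eqref{sol} nor the non-smooth solitons. Barnes, Hone, Senthilvelan, and Stalin \cite[Section 2.2]{BHSS} parametrize the smooth travelling waves by Weierstrass functions, using a Miura map and the Lam\'e equation. In their description $u^2-u_x^2$ is affine and $u$ is quadratic in $1/m$. We borrow this structure, along with Matsuno's observation \cite[(3.5)]{M13} that $1/m$ is a dark mKdV soliton in the variable $y$.

Our contribution is to use this structure as the proof itself. Once \eqref{sol} is written in terms of $h=\frac12(1-x_y)$, a single first-order identity for $h$ verifies the equation for all $\theta$ at once. No differential equation has to be solved, and no result on integrable systems is needed. We prove the whole of \cite[Theorem 5.7]{BKS20}, and we also show that the critical soliton is a distributional solution across its crest. The RH representation for general initial data, also developed in \cite{BKS20}, is not part of that theorem and is neither used nor reproved here.

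In Section \ref{sec:2} we rewrite \eqref{sol} in terms of $h$. In Section \ref{sec:3} we verify \eqref{mCH2}. In Section \ref{sec:4} we read off the three types of solitons.

\begin{notations*}
We put $s\coloneqq\sin\theta$, $c\coloneqq\cos\theta$, and $v\coloneqq2/c^2$. The travelling variable is $\xi\coloneqq y-vt-y_0$, where the constant $y_0$ is chosen so that \eqref{sol-z} reads $z=c\,\eul^{s\xi}$. A prime denotes $\dd/\dd\xi$.
\end{notations*}

\section{Profile in the travelling frame}\label{sec:2}

Let $D\coloneqq z^2+2z+c^2=(z+1+s)(z+1-s)$, and introduce
\begin{equation}\label{h}
h(\xi)\coloneqq\frac{2s^2z}{D}=\frac{s^2}{1+c\cosh s\xi}.
\end{equation}
This function is even and real-analytic. For $\xi>0$ we have $h'<0$, and $h$ decreases from $h(0)=1-c$ to $0$, with exponential decay.

\begin{proposition}\label{prop:profile}
Formulas \eqref{sol} can be written as $\hat u=U(\xi)$ and $x=vt+x_0+X(\xi)$, where $x_0$ is a constant and
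\begin{equation}\label{UX}
U=vh(1-h),\qquad X'=1-2h,\qquad X(0)=0.
\end{equation}
Moreover,
\begin{equation}\label{key}
h^2(1-h)^2-(h')^2=c^2h^2.
\end{equation}
\end{proposition}

\begin{proof}
The numerator in \eqref{sol-u} is $D-2s^2z=(1-h)D$, so $\hat u=vh(1-h)$. By \eqref{sol-x}, $x-vt$ depends only on $\xi$. Since $z'=sz$, its derivative is
\[
1+2sz\left(\frac1{z+1+s}-\frac1{z+1-s}\right)=1-\frac{4s^2z}{D}=1-2h.
\]
Finally, \eqref{h} gives $c\cosh s\xi=(s^2-h)/h$, and hence $c\sinh s\xi=-sh'/h^2$. Thus $\cosh^2-\sinh^2=1$ becomes
\[
s^2(h'/h)^2=(s^2-h)^2-c^2h^2=s^2\left((1-h)^2-c^2\right),
\]
which is \eqref{key}.
\end{proof}

\section{From the profile to a solution of the mCH equation}\label{sec:3}

On an open $\xi$-interval where $X'\neq0$, the map $X$ has a real-analytic inverse. There \eqref{sol} defines $\tilde u$ as a real-analytic function of $x-vt$, which we call a \emph{branch}.

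\begin{proposition}\label{prop:branch}
Every branch solves \eqref{mCH2}, and it satisfies
\begin{equation}\label{three}
\tilde u_x=vh',\qquad\tilde\omega=2vh,\qquad\tilde m=\frac1{1-2h}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\partial_x=(1-2h)^{-1}\partial_\xi$ and $U'=vh'(1-2h)$, so $\tilde u_x=vh'$. Then \eqref{key} and $vc^2=2$ give
\[
\tilde\omega=v^2c^2h^2+2vh(1-h)=2vh.
\]
The definitions in \eqref{mCH2} imply $\tilde\omega_x=2\tilde u_x\tilde m$, which now reads $2vh'/(1-2h)=2vh'\tilde m$. This gives $\tilde m=1/(1-2h)$ for $\xi\neq0$, and by continuity on the whole branch. Consequently,
\begin{equation}\label{flux}
\tilde\omega\tilde m=v\tilde m-v.
\end{equation}
Since $\tilde m$ is a function of $x-vt$, we get $\tilde m_t+(\tilde\omega\tilde m)_x=\tilde m_t+v\tilde m_x=0$.
\end{proof}

\begin{remark}\label{rem:y}
In \cite[Section 4]{BKS20} the mCH equation is considered in the $(y,t)$ variables, where it can be written as
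\[
(\hat m^{-1})_t=2\hat u_x,\qquad(\hat u+1)\hat m^{-1}-(\hat u_x)_y=1,
\]
with $\hat m^{-1}=x_y$ and $\hat u_y=\hat u_xx_y$. In our case $\hat m^{-1}=1-2h$ and $\hat u_x=vh'$ are real-analytic on $\R^2$, and the first equation is immediate. The second is the definition of $\tilde m$ divided by $\tilde m$. It holds on the branches, and so everywhere by continuity. Thus, in the $(y,t)$ variables, \eqref{sol} is a global solution for every $\theta$.
\end{remark}

\section{Solitons}\label{sec:4}

\begin{theorem}[{\cite[Theorem 5.7]{BKS20}; see also \cite{M13}}]\label{thm}
For all $\hat\delta>0$ and $\theta\in(0,\frac\pi2)$, formulas \eqref{sol} define a one-soliton solution $\tilde u$ of \eqref{mCH2}. It travels with fixed profile at the speed $2/\cos^2\theta$ and decays exponentially as $x\to\pm\infty$. Its regularity is as follows.
\begin{enumerate}[\rm(i)]
\item
If $\theta\in(0,\frac\pi3)$, then $\tilde u$ is a smooth, indeed real-analytic, solution on the whole $(x,t)$ plane.
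\item
If $\theta=\frac\pi3$, then \eqref{sol} takes the form
\[
\hat u=\frac{48z(4z^2+2z+1)}{(4z^2+8z+1)^2},\qquad
x=y+2\ln\frac{2z+2+\sqrt3}{2z+2-\sqrt3},\qquad
z=\sqrt3\,\hat\delta\,\eul^{\frac{\sqrt3}2y-4\sqrt3\,t}.
\]
The functions $\tilde u$ and $\tilde u_x$ are continuous, and $\tilde u_x=0$ at the crest $z=\frac12$. For every $n\geq2$, $|\partial_x^n\tilde u|\to\infty$ as $z\to\frac12$. Equation \eqref{mCH2} holds classically away from the crest, and in the sense of distributions on $\R^2$.
\item
If $\theta\in(\frac\pi3,\frac\pi2)$, then $\hat u$ is real-analytic in $(y,t)$, whereas $\tilde u$ is multivalued in $(x,t)$ and loop-shaped: its profile is made of three branches, each a classical solution, and it crosses itself to form a loop.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:profile}, the profile is the curve $\xi\mapsto(X(\xi),U(\xi))$, translated at the speed $v$. By Proposition \ref{prop:branch}, all its branches solve \eqref{mCH2}. The functions $U$ and $X$ are real-analytic, $U$ is even and decays exponentially, $X$ is odd, and $X-\xi$ is bounded. This gives the decay in $x$. The three cases arise because
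\[
X'=1-2h\ \text{ increases strictly from $2c-1$ to $1$ as $|\xi|$ goes from $0$ to $\infty$.}
\]

(i) Here $c>\frac12$, so $X'>0$ on $\R$. Hence there is a single branch, defined for all $(x,t)$.

(ii) Here $c=\frac12$ and $v=8$, and the stated formulas follow by substitution. The function
\[
X'=\frac{\cosh s\xi-1}{\cosh s\xi+2}
\]
is positive except for a double zero at $\xi=0$, that is, at $z=\frac12$. This point is the crest, since $U=2-2(X')^2$. As $X$ is a homeomorphism of $\R$, both $\tilde u$ and $vh'$ are continuous functions of $x-vt$. By the mean value theorem, the equality $\tilde u_x=vh'$ extends to the crest, where $h'(0)=0$.

As a function of $\xi$, $\tilde u_{xx}=U+1-1/X'$ has a double pole at $0$. Each application of $\partial_x=(X')^{-1}\partial_\xi$ raises the order of this pole by exactly three. So $\partial_x^n\tilde u$ has a pole of order $3n-4$ for every $n\geq2$.

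Finally, $\tilde m\,\dd x=\dd\xi$, so $\tilde m$ and $\tilde u_{xx}$ are locally integrable. Since $\tilde u_x$ is continuous, $\tilde u_{xx}$ is also its distributional derivative. Thus \eqref{flux} holds in $L^1_{\mathrm{loc}}$, and differentiating it gives \eqref{mCH2} in the sense of distributions.

(iii) Here $c<\frac12$, so there is $\xi_1>0$ with $X'<0$ for $|\xi|<\xi_1$ and $X'>0$ for $|\xi|>\xi_1$. This gives three branches. Since $X(\xi_1)<0$ and $X(+\infty)=+\infty$, the function $X$ has a unique zero $\xi_2>\xi_1$. By parity, the two outer branches pass through the same point $(0,U(\xi_2))$, at $\xi=\pm\xi_2$. Their slopes there are $\pm vh'(\xi_2)\neq0$, so they cross transversally. Hence $\tilde u$ is multivalued, and the arc $|\xi|\leq\xi_2$ is a loop.
\end{proof}

The two remarks below are not needed for the theorem.

\begin{remark}
The loop in (iii) is a simple closed curve. Indeed, $U'=vh'X'<0$ for $\xi>\xi_1$, so the outer branches can meet only at opposite values of $\xi$, and thus only at $\pm\xi_2$. Next, let $d(x)$ be the middle branch minus the branch $\xi>\xi_1$. At their common left endpoint, $d$ and $d_x$ tend to $0$, by \eqref{three}. Moreover $d_{xx}-d>0$, because $\tilde m$ is negative on the middle branch and positive on the outer one. So $\eul^{-x}(d+d_x)$ increases from $0$, hence so does $\eul^xd$, and $d>0$. The branch $\xi<-\xi_1$ is treated by symmetry.
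\end{remark}

\begin{remark}
The function $h$ also shows that these waves are one-solitons in the spectral sense. The $x$-equation of the Lax pair \cite{Q06,BKS20} is $\Phi_x=\frac12\left(\begin{smallmatrix}-1&\lambda\tilde m\\-\lambda\tilde m&1\end{smallmatrix}\right)\Phi$. Since $x_y=1/\tilde m=1-2h$, the first component $\psi$ of $\Phi$ satisfies
\[
-\psi_{yy}+(h'-h+h^2)\psi=\frac{\lambda^2-1}{4}\,\psi;
\]
this is the Miura map, compare \cite[(2.18)]{M13}. Using $h'=sh(c^2-z^2)/D$, we find
\[
h'-h+h^2=-\frac{2s^2(1+s)z}{(z+1+s)^2}=-\frac{s^2}{2}\sech^2\left(\frac{s\xi}2+\frac12\ln\frac{c}{1+s}\right).
\]
This is the classical reflectionless potential with the single eigenvalue $-s^2/4$. The eigenvalue corresponds to $\lambda=\pm\cos\theta$, where the soliton RH problem of \cite{BKS20} has its residue conditions.
\end{remark}

\end{document}
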